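\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cCFL}{\mathcal{C\!F\!L}}
\newcommand{\cHFL}{\mathcal{H\!F\!L}}
\newcommand{\hHFL}{\widehat{\mathit{HFL}}}
\newcommand{\gr}{\mathrm{gr}_{\mathbf{w}}}
\newcommand{\spl}{\mathit{sp}}
\newcommand{\Hom}{\mathrm{Hom}}

\title[Splitting numbers and meridian lengths]{Splitting numbers, meridian lengths and the limits of link Floer homology}
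\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that the full link Floer complex, with its Alexander gradings and its module structure, gives no upper bound for the splitting number. We construct hyperbolic two-component links whose splitting numbers tend to infinity and whose link Floer complexes agree up to Maslov shifts of torsion summands. The growth is detected by a new geometric bound: the meridian of a knotted component of a hyperbolic two-component link has length at most six times the splitting number.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we ask how much Heegaard Floer homology knows about the {\bf splitting number} $\spl(L)$. This is the least number of crossing changes, each involving two different components, after which the components of $L$ lie in disjoint balls.

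Lower bounds for $\spl(L)$ have come from Khovanov homology \cite{BS}, covering links and Alexander polynomials \cite{CFP}, signatures \cite{CCZ}, and the $h$-function \cite{BG}. Alishahi, Gorsky and Liu \cite{AGL} constructed crossing change maps on the full link Floer homology $\cHFL(L)$. When the components are L-space knots, they used these maps to bound $\spl(L)$ from below by the annihilator of the torsion in $\cHFL(L)$. Wang \cite{Wang1} proved that link Floer homology, with its homological action, detects whether a link is split. It is then natural to ask whether some invariant of the module $\cHFL(L)$ computes the splitting number, at least coarsely.

Our main result says that none does. For a two-component link, let $\cCFL(L)$ be the full link Floer complex over $R=\F[U_1,U_2,V_1,V_2]$, where $\F=\Z/2\Z$. We write $[a]$ for a shift of the Maslov grading by $a$.

\begin{theorem}
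\label{thm: main}
Let $J$ be any nontrivial knot in $S^3$. There is an infinite sequence of hyperbolic two-component links $L_n$, with linking number zero and first component isotopic to $J$, which has the following properties.
\begin{itemize}
\item[(a)] The splitting numbers $\spl(L_n)$ tend to infinity.
\item[(b)] There are graded complexes $\CC^0,\ldots,\CC^r$ over $R$, independent of $n$, and even integers $a_j(n)$ such that
\begin{equation}
\label{eq: decomposition}
\cCFL(L_n)\simeq \CC^0\oplus\CC^1[a_1(n)]\oplus\cdots\oplus\CC^r[a_r(n)].
\end{equation}
For $j\ge 1$, the homology of $\CC^j$ is annihilated by a power of $\UU=U_1V_1$.
\item[(c)] The volumes of the complements of $L_n$ are bounded.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor: main}
The links $L_n$ have the same $h$-function. Their complexes $\cCFL(L_n)$ are homotopy equivalent as Alexander-graded, $\Z/2$-graded complexes over $R$. In particular, no function of these data bounds the splitting number from above.
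\end{corollary}

The data in Corollary \ref{cor: main} include the Alexander-graded groups $\hHFL$, the module $\cHFL$ and the annihilator of its torsion. Thus the Floer-theoretic quantities used in \cite{AGL,BG} are constant along the sequence.

\begin{remark}
\label{rem: limits}
We do not prove that the shifts $a_j(n)$ are constant. So Theorem \ref{thm: main} leaves open whether the $\Z$-valued Maslov gradings of torsion classes can bound the splitting number. We also do not control the knot type of the second component. See Problems \ref{prob: maslov} and \ref{prob: unknots}.
\end{remark}

Part (a) requires a lower bound of a different kind, which we obtain from hyperbolic geometry. For a hyperbolic link $L=K_1\cup K_2$, let $\ell_1(L)$ be the length of the meridian of $K_1$ on the maximal horocusp around $K_1$.

\begin{theorem}
\label{thm: meridian}
Let $L=K_1\cup K_2$ be a hyperbolic link in $S^3$, and suppose that $K_1$ is a nontrivial knot. Then
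$$
\spl(L)\ge \frac{\ell_1(L)}{6}.
$$
\end{theorem}

The hypothesis on $K_1$ cannot be dropped, see Example \ref{ex: whitehead}. The proof uses the method of Agol \cite{Agol} and Lackenby \cite{Lackenby} for the $6$-theorem. Singular surfaces were used in a similar way in \cite{ACFGK} to bound the meridian lengths of knots.

For part (b) we do not compute any Floer complex. We bound the size of $\hHFL(L_n)$ and then apply a general finiteness result.

\begin{theorem}
\label{thm: finiteness}
Consider an infinite sequence of oriented two-component links $L_n$ with linking number zero. Suppose that the dimensions of $\hHFL(L_n)$, and the Alexander gradings in which these groups are supported, are bounded. Then some infinite subsequence satisfies the conclusion of Theorem \ref{thm: main}(b).
\end{theorem}

The closest earlier results are those of Hedden and Watson \cite{HW} and Wang \cite{Wang2}. They used the skein exact sequence to show that twisting the band in a band sum does not change knot Floer homology. In their families one twists along an unknot, and Theorem \ref{thm: meridian} says nothing about an unknotted component. We twist along a knotted annulus instead. For this we adapt Osoinach's construction \cite{Osoinach} of infinitely many knots with the same $0$-surgery (see also \cite{AJOT}), and use the surgery exact triangle to pass from $0$-surgery to $1/m$-surgery.

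We prove Theorem \ref{thm: meridian} in Section \ref{sec: meridians} and construct the links in Section \ref{sec: links}. Theorems \ref{thm: finiteness} and \ref{thm: main} are proved in Section \ref{sec: finiteness}.

\section{Background}

\subsection{Variables and gradings}

We follow the conventions of \cite{AGL}, and refer to \cite{OS1,Zemke} for the definitions. Let $L=K_1\cup K_2$ be an oriented link in $S^3$ with linking number zero. Then $\cCFL(L)$ is a finitely generated free complex over $R$, with an Alexander grading $A=(A_1,A_2)\in\Z^2$ and a Maslov grading $\gr$. If $\mathbf{e}_1,\mathbf{e}_2$ is the standard basis of $\Z^2$, the variables have degrees
$$
A(U_i)=-\mathbf{e}_i,\quad \gr(U_i)=-2,\qquad A(V_i)=\mathbf{e}_i,\quad \gr(V_i)=0.
$$
The differential preserves $A$ and lowers $\gr$ by one. We put $W_i=U_iV_i$ and use three standard facts.
\begin{itemize}
\item[(F1)] Setting all four variables to zero gives a complex with homology $\hHFL(L)$.
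\item[(F2)] Setting $U_1=U_2=0$ and $V_1=V_2=1$ gives the Floer complex of $S^3$ with two basepoints. Its homology is $\F^2$, supported in Maslov degrees $0$ and $-1$.
\item[(F3)] Multiplication by $W_1$ and by $W_2$ are chain homotopic over $R$.
\end{itemize}
We write $\UU$ for the common action of $W_1$ and $W_2$ on $\cHFL(L)=H_*(\cCFL(L))$. The value $h(\mathbf{k})$ of the {\bf $h$-function} is $-\frac12$ times the largest Maslov degree of a class of Alexander degree $\mathbf{k}$ which is not $\UU$-torsion.

The following is a consequence of the detection of the Thurston norm.

\begin{theorem}[\cite{OS2}]
\label{thm: norm}
Let $L$ be non-split. If $K_i$ bounds a Seifert surface of genus $g$ disjoint from the other component, then $\hHFL(L)$ is supported in the range $|A_i|\le g$.
\end{theorem}

\subsection{Surgeries}

For a link $L$ in a closed oriented $3$-manifold $Y$, let $D(Y,L)$ be the dimension of the sutured Floer homology of the exterior of $L$, with two meridional sutures on each boundary torus. By \cite{Juhasz} we have $D(S^3,L)=\dim\hHFL(L)$.

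\begin{theorem}[{\cite[Section 4]{GW}}]
\label{thm: triangle}
Let $\eta$ be a knot in $Y\setminus L$, and let $r_1,r_2,r_3$ be slopes on $\eta$ with pairwise distance one. The sutured Floer homologies of the exteriors of $L$ in the three surgeries $Y_{r_i}(\eta)$ form an exact triangle. In particular,
$$
D(Y_{r_1}(\eta),L)\le D(Y_{r_2}(\eta),L)+D(Y_{r_3}(\eta),L).
$$
\end{theorem}

We also need the annulus twist.

\begin{lemma}[\cite{Osoinach}]
\label{lem: annulus}
Let $c_1\cup c_2$ bound an embedded annulus in $Y$, and frame both curves by this annulus. Perform $1/n$-surgery on $c_1$ and $-1/n$-surgery on $c_2$. The result is diffeomorphic to $Y$, by a map which is the identity outside a neighborhood of the annulus.
\end{lemma}

\begin{proof}
The curves $c_1$ and $c_2$ are the cores of two parallel annuli transverse to the given one. The surgeries cut along these and reglue by opposite powers of a Dehn twist. Twisting the product region between them undoes both regluings.
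\end{proof}

\subsection{Excellent manifolds}

A compact connected orientable $3$-manifold is {\bf excellent} if it is Haken, boundary-irreducible, atoroidal and anannular, and is not a ball. If its boundary is a nonempty union of tori, then its interior is hyperbolic of finite volume \cite{Thurston2}.

\begin{theorem}[{\cite[Theorem 1.1 and Lemma 2.1]{Myers}}]
\label{thm: myers}
Let $M$ be a compact connected orientable $3$-manifold.
\begin{itemize}
\item[(a)] If $\partial M$ contains no spheres, then every knot in $M$ is homotopic to a knot with excellent exterior.
\item[(b)] Let $F$ be a properly embedded two-sided connected surface in $M$ with $\chi(F)<0$. Let $M'$ be the result of cutting $M$ along $F$, and let $F_1,F_2\subset\partial M'$ be the two copies of $F$. Suppose that $M'$ is excellent, and that $F_1\cup F_2$ and the closure of $\partial M'\setminus(F_1\cup F_2)$ are incompressible in $M'$. Then $M$ is excellent.
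\end{itemize}
\end{theorem}

\begin{remark}
\label{rem: no disks}
If $M'$ is excellent, the incompressibility hypothesis in (b) holds whenever the closure of $\partial M'\setminus(F_1\cup F_2)$ has no disk components. Indeed, an innermost disk argument then shows that all curves of $\partial F_1\cup\partial F_2$ are essential in $\partial M'$. Hence all the pieces are $\pi_1$-injective in $\partial M'$, which is incompressible.
\end{remark}

\subsection{Cusps and singular surfaces}

Let $E$ be a compact $3$-manifold whose interior is hyperbolic of finite volume. Fix a boundary torus $T$ and expand a horocusp around it until it touches itself. For $\alpha\in\pi_1(T)$, let $\ell(\alpha)$ be the Euclidean length of $\alpha$ on the boundary of this maximal horocusp. It is standard that $\ell(\alpha)\ge1$ for all nontrivial $\alpha$.

A map $f:(F,\partial F)\to(E,\partial E)$ of a compact orientable surface is {\bf essential} if the following two conditions hold:
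\begin{itemize}
\item every simple closed curve in $F$ with null-homotopic image bounds a disk in $F$;
\item every properly embedded arc in $F$ whose image is homotopic into $\partial E$, relative to its endpoints, cuts off a disk from $F$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 5.1]{Agol}}, see also \cite{Lackenby}]
\label{thm: agol}
Let $f$ be essential and $\chi(F)<0$. If $\alpha_1,\ldots,\alpha_p$ are the boundary curves of $F$ that map to $T$, then
$$
\ell(\alpha_1)+\cdots+\ell(\alpha_p)\le 6|\chi(F)|.
$$
\end{theorem}

In the statement in \cite{Agol} all boundary curves map to $T$. The proof given there covers the version above: the pleating lemma \cite[Lemma 4.1]{Agol} allows any cusps, and the area estimate uses only the ends of $F$ that map to $T$.

\section{Meridians and splitting numbers}
\label{sec: meridians}

Throughout this section, $L=K_1\cup K_2$ is a hyperbolic link and $K_1$ is knotted. Let $E$ be the exterior of $L$, with boundary tori $T_1,T_2$, meridians $\mu_i$ and longitudes $\lambda_i$. We write $s=\spl(L)$. Since $L$ is not split, $s\ge 1$.

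\subsection{Admissible surfaces}

Let $\rho:\pi_1(E)\to\pi_1(S^3\setminus K_1)$ be induced by the inclusion. Consider the subgroups
$$
\Lambda_1=\langle\mu_1\rangle\subset\pi_1(T_1),\qquad \Lambda_2=\ker\left(\rho|_{\pi_1(T_2)}\right)\subset\pi_1(T_2).
$$
Note that $\mu_2\in\Lambda_2$. A closed curve on $T_i$ is {\bf ordinary} if its class lies in $\Lambda_i$, and {\bf special} otherwise. Since $K_1$ is knotted, $\rho$ is injective on $\pi_1(T_1)$. Hence every special curve, on either torus, has nontrivial image under $\rho$.

\begin{definition}
An {\bf admissible surface} is a map $f:(F,\partial F)\to(E,\partial E)$ of a compact connected oriented planar surface, such that exactly one boundary curve is special and at most $s$ boundary curves map to $T_2$.
\end{definition}

\begin{lemma}
\label{lem: exists}
An admissible surface exists.
\end{lemma}

\begin{proof}
A crossing change between the components can be performed with $K_2$ fixed. It multiplies the class of $K_1$ in $\pi_1(S^3\setminus K_2)$ by a conjugate of $\mu_2^{\pm1}$. After $s$ such changes, $K_1$ lies in a ball disjoint from $K_2$. So the original class of $K_1$ is a product of $s$ conjugates of $\mu_2^{\pm1}$.

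The group $\pi_1(S^3\setminus K_2)$ is the quotient of $\pi_1(E)$ by the normal closure of $\mu_1$. Therefore, in $\pi_1(E)$, the element $\lambda_1$ is a product of $s$ conjugates of $\mu_2^{\pm1}$ and some number of conjugates of $\mu_1^{\pm1}$. This relation is realized by a map of a planar surface, and $\lambda_1$ is its only special boundary curve.
\end{proof}

\begin{lemma}
\label{lem: essential}
An admissible surface with the least number of boundary components is essential.
\end{lemma}

\begin{proof}
Assuming that $f$ is not essential, we produce an admissible surface with fewer boundary components. None of the operations below increases the number of boundary curves on $T_2$.

Suppose first that a simple closed curve $\gamma\subset F$ has null-homotopic image and does not bound a disk in $F$. Cut $F$ along $\gamma$, keep the side containing the special curve, and cap it off with a null-homotopy. The discarded side is not a disk, so it contains a component of $\partial F$.

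Next, suppose that a properly embedded arc $\alpha\subset F$ does not cut off a disk, and that its image is homotopic into $T_i$ relative to its endpoints. Homotope $f$, relative to $\partial F$, so that $f(\alpha)\subset T_i$, and cut $F$ along $\alpha$. We write classes in $\pi_1(T_i)$ additively. There are three cases.

\emph{Case 1: $\alpha$ joins two different boundary components.} These merge into one curve, whose class is the sum of their classes. Since $\Lambda_i$ is a subgroup, the new curve is ordinary if both old ones were, and special if one of them was special. So the new surface is admissible.

In the remaining cases $\alpha$ joins a boundary component $\beta$ to itself. Cutting gives planar surfaces $F'$ and $F''$, with new boundary curves $\beta'$ and $\beta''$ satisfying $[\beta']+[\beta'']=[\beta]$. Neither piece is a disk, so each contains a component of $\partial F\setminus\beta$. Hence each has fewer boundary components than $F$, and it suffices to show that one of them is admissible.

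\emph{Case 2: $\beta$ is special.} Then at least one of $\beta',\beta''$ is special, and the corresponding piece is admissible.

\emph{Case 3: $\beta$ is ordinary.} Say the special curve of $F$ lies in $F'$. If $\beta''$ is ordinary, then so is $\beta'$, and $F'$ is admissible. If $\beta''$ is special, then $F''$ is admissible.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm: meridian}]
By Lemmas \ref{lem: exists} and \ref{lem: essential}, there is an essential admissible surface $F$. Let $q$ be the number of its ordinary boundary curves on $T_1$. If $q=0$, then $\rho$ kills all ordinary boundary curves of $F$. As $F$ is planar, $\rho$ then kills the special curve too, which is impossible. So $q\ge1$.

In particular, $F$ is not a disk. It is not an annulus either, since a hyperbolic manifold admits no essential map of an annulus. Thus $\chi(F)<0$. The surface has at most $s+q+1$ boundary components, so $|\chi(F)|\le s+q-1$.

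Since $F$ is essential, each of the $q$ ordinary curves on $T_1$ is a nonzero multiple of $\mu_1$. Theorem \ref{thm: agol} now gives
$$
q\,\ell(\mu_1)\le 6(s+q-1)\le 6qs,
$$
where the second inequality is $(s-1)(q-1)\ge0$. Dividing by $q$ completes the proof.
\end{proof}

\begin{example}
\label{ex: whitehead}
Start with the Whitehead link, and add $n$ full twists to the two strands of $K_2$ that pass through a disk bounded by $K_1$. The exterior does not change, but the meridian of $K_1$ becomes $\mu_1\pm n\lambda_1$, whose length tends to infinity. Two crossing changes split each of these links. So Theorem \ref{thm: meridian} fails for unknotted components.
\end{example}

\section{Links with long meridians and small Floer homology}
\label{sec: links}

\subsection{The construction}

Fix a nontrivial knot $J$. Identify a tubular neighborhood of $J$ with $S^1\times\R^2$, with coordinates $(\theta,x,y)$, so that the circles $S^1\times\{\mathrm{pt}\}$ have pairwise linking number zero. The curves
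$$
c_1=S^1\times\{(-1,0)\},\qquad c_2=S^1\times\{(1,0)\}
$$
bound the two annuli
$$
B=\{|x|\le1,\ y=0\},\qquad B'=\left\{|x|\le 1,\ y=(1-x^2)\left(x^2-\tfrac14\right)\right\}.
$$
Both annuli induce the Seifert framing on $c_1$ and $c_2$.

Let $b=\{\theta_0\}\times[-1,1]\times\{0\}$, a spanning arc of $B$. Its interior meets $B'$ transversely in two points. Let $H$ be a thin regular neighborhood of the graph $\Theta=c_1\cup b\cup c_2$. This is a genus two handlebody, made of two solid tori joined by a $1$-handle. It meets $B'$ in collars of $c_1$ and $c_2$ and in two cocores of the $1$-handle. Thus
$$
Q=B'\setminus\mathrm{int}(H)
$$
is a sphere with four holes.

We now choose three more curves.
\begin{itemize}
\item Let $P\subset B\cap\mathrm{int}(H)$ be a regular neighborhood of $\Theta$ in $B$. It is a pair of pants with boundary $c_1\cup c_2\cup\eta$. The curve $\eta$ bounds the disk $\Delta=\overline{B\setminus P}$, so $P$ induces the Seifert framing on $\eta$.
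\item Let $K_1=S^1\times\{(-1-\varepsilon,0)\}$, with $\varepsilon>0$ so small that the annulus $S^1\times[-1-\varepsilon,-1]\times\{0\}$ lies in $\mathrm{int}(H)$.
\item Let $O$ be the result of cutting $S^3\setminus\mathrm{int}(H)$ along $Q$. This is the exterior of $B'\cup b$, so it is connected and its boundary has genus four. By Theorem \ref{thm: myers}(a), we can choose a knot $K_2$ which is null-homotopic in $O$ and has excellent exterior in $O$.
\end{itemize}

Put $L=K_1\cup K_2$. By construction, $L$ is disjoint from both $B'$ and $P$, and $K_1$ is also disjoint from $B$. All linking numbers among the five curves $c_1,c_2,\eta,K_1,K_2$ vanish. For $K_2$ this holds because it is null-homotopic in $O$. For $\eta$ and the curves $c_1,c_2,K_1$ it follows from the disk $\Delta$, and for the remaining pairs from the choice of coordinates.

\begin{lemma}
\label{lem: hyperbolic}
The exterior $X$ of $c_1\cup c_2\cup\eta\cup K_2$ is hyperbolic.
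\end{lemma}

\begin{proof}
Let $M_0$ be the exterior of $K_2$ in $O$, and let $M_1$ be the exterior of $H\cup K_2$ in $S^3$. Cutting $M_1$ along $Q$ gives $M_0$, which is excellent. The curves of $\partial Q$ are a longitude on each of the two solid tori in $H$ and two meridians of the $1$-handle. They cut $\partial H$ into two pairs of pants and an annulus. So the complement of the two copies of $Q$ in $\partial M_0$ consists of these three surfaces and a torus. None of them is a disk, and $\chi(Q)=-2$. By Theorem \ref{thm: myers}(b) and Remark \ref{rem: no disks}, $M_1$ is excellent.

Now cut $X$ along the pair of pants $P\cap X$. The result is the exterior of $P\cup K_2$, which is homeomorphic to $M_1$ because $P$ is a thickening of $\Theta$. The complement of the two copies of $P\cap X$ in its boundary consists of three annuli and a torus. By the same two results, $X$ is excellent. Its boundary is a union of tori, so it is hyperbolic.
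\end{proof}

\subsection{Three surgeries}

For $n\in\Z$ and a slope $r$, let $Y(n,r)$ be obtained from $S^3$ by surgery with coefficient $1/n$ on $c_1$, coefficient $-1/n$ on $c_2$ and coefficient $r$ on $\eta$. We regard $L$ as a link in $Y(n,r)$.

\begin{lemma}
\label{lem: three surgeries}
For all integers $n$ and $m$ there are diffeomorphisms of pairs:
\begin{itemize}
\item[(a)] $(Y(n,\infty),L)\cong(S^3,L)$;
\item[(b)] $(Y(n,0),L)\cong(S^3_0(\eta),L)$;
\item[(c)] $(Y(n,1/m),K_1)\cong(S^3,J)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{lem: annulus} to $B'$, which is disjoint from $L$.

(b) In $S^3_0(\eta)$, a meridian disk of the surgery solid torus caps off the boundary component $\eta$ of $P$. This gives an annulus bounded by $c_1\cup c_2$. It is disjoint from $L$ and induces the same framings as $B$, so Lemma \ref{lem: annulus} applies again.

(c) The disk $\Delta$ is disjoint from $c_1\cup c_2\cup K_1$. Hence $1/m$-surgery on $\eta$ does not change the pair $(S^3,c_1\cup c_2\cup K_1)$, nor the framings. Now apply Lemma \ref{lem: annulus} to $B$, which is disjoint from $K_1$.
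\end{proof}

By Lemma \ref{lem: hyperbolic} and the hyperbolic Dehn surgery theorem \cite{Thurston1}, we can fix $m>0$ such that filling $X$ along the slope $1/m$ on $\eta$ gives a hyperbolic manifold $X'$.

\begin{definition}
We define $L_n$ to be the link $L$ in $Y(n,1/m)\cong S^3$.
\end{definition}

By Lemma \ref{lem: three surgeries}(c), the first component of $L_n$ has the knot type of $J$.

\begin{proposition}
\label{prop: small}
The links $L_n$ have linking number zero, and
$$
\dim\hHFL(L_n)\le D(S^3,L)+m\,D(S^3_0(\eta),L)\quad\text{for all } n.
$$
Each component of $L_n$ bounds a Seifert surface which is disjoint from the other component and has genus independent of $n$.
\end{proposition}

\begin{proof}
For $j\ge0$ the slopes $1/(j+1)$, $1/j$ and $0$ have pairwise distance one. By Theorem \ref{thm: triangle},
$$
D\left(Y\left(n,\tfrac{1}{j+1}\right),L\right)\le D\left(Y\left(n,\tfrac1j\right),L\right)+D(Y(n,0),L).
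$$
Summing over $j=0,\ldots,m-1$ and applying Lemma \ref{lem: three surgeries}(a),(b) gives the inequality.

All linking numbers among $c_1,c_2,\eta,K_1,K_2$ are zero. So each $K_i$ bounds a Seifert surface in $S^3$ disjoint from the other four curves. The surgeries do not affect these surfaces, and the remaining claims follow.
\end{proof}

\begin{proposition}
\label{prop: large}
There is a constant $\kappa$ such that, for all large $n$, the link $L_n$ is hyperbolic, its complement has volume less than that of $X'$, and
$$
\spl(L_n)\ge\frac{n-\kappa}{6}.
$$
\end{proposition}

\begin{proof}
Let $\mu,\lambda$ be the meridian and longitude of $c_1$. The knot $K_1$ is joined to $\lambda$ by an annulus disjoint from $c_2\cup\eta\cup K_2$. The curve $\lambda$ meets the surgery slope $\mu+n\lambda$ once, so it is isotopic to the core of the surgery solid torus. Therefore the exterior of $L_n$ is the filling of $X'$ along the slope $-1/n$ on $c_2$, and the meridian of its first component is $\mu+n\lambda$.

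By the hyperbolic Dehn surgery theorem \cite{Thurston1,NZ}, this filling is hyperbolic for large $n$ and has smaller volume than $X'$. Moreover, the shapes of its unfilled cusps converge to those of $X'$. Let $\tau_n\in\mathbb{C}$ be the ratio of the translations by $\mu$ and by $\lambda$ in the cusp of the first component. The sequence $\tau_n$ converges, so $|\tau_n|\le\kappa$ for some $\kappa$. Since $\ell(\lambda)\ge1$, we get
$$
\ell_1(L_n)=\ell(\mu+n\lambda)=|\tau_n+n|\,\ell(\lambda)\ge n-\kappa.
$$
The first component of $L_n$ is knotted, so Theorem \ref{thm: meridian} applies.
\end{proof}

\section{Finiteness of link Floer complexes}
\label{sec: finiteness}

\subsection{Proof of Theorem \ref{thm: finiteness}}

There are infinitely many complexes over $R$ with a given rank and given Alexander gradings, because the differential may contain arbitrarily high powers of $W_1$ and $W_2$. We show that, for link Floer complexes, the terms of high degree can be removed by a change of basis. The proof has four steps.

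{\bf Step 1: blocks.} By (F1) and cancellation, $\cCFL(L_n)$ is homotopy equivalent to a free complex $(\CC_n,\partial_n)$ with a homogeneous basis $x_1,\ldots,x_d$, where $d=\dim\hHFL(L_n)$. The basis has the same gradings as $\hHFL(L_n)$. By (F3) there is an $R$-linear map $\Gamma_n$, of Alexander degree zero and Maslov degree $-1$, such that
$$
\partial_n\Gamma_n+\Gamma_n\partial_n=W_1+W_2.
$$

Pass to a subsequence along which:
\begin{itemize}
\item $d$, the Alexander gradings $A(x_p)$ and the parities of $\gr(x_p)$ are constant;
\item each grading $\gr(x_p)$, and each difference $\gr(x_p)-\gr(x_q)$, is either constant or tends to $+\infty$ or $-\infty$.
\end{itemize}
Put $x_p$ and $x_q$ in the same {\bf block} if their difference is constant. For large $n$ the blocks are linearly ordered by their Maslov gradings, independently of $n$.

The coefficient of $x_q$ in $\partial_nx_p$, or in $\Gamma_nx_p$, has Maslov degree $\gr(x_p)-\gr(x_q)-1$. The ring $R$ vanishes in positive Maslov degrees. So for large $n$ both maps are block triangular: they send each block to itself and to higher blocks.

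The entries of the diagonal blocks have fixed Alexander and Maslov degrees, and each such homogeneous part of $R$ is a finite set. After passing to a further subsequence, the diagonal blocks $\partial^j$ and $\Gamma^j$ are therefore independent of $n$. Triangularity gives
\begin{equation}
\label{eq: blocks}
(\partial^j)^2=0,\qquad \partial^j\Gamma^j+\Gamma^j\partial^j=W_1+W_2.
\end{equation}
We obtain fixed complexes $(\CC^j,\partial^j)$ and even integers $a_j(n)$ with
$$
\CC_n=\bigoplus_j\CC^j[a_j(n)]\ \text{ as graded modules},\qquad \partial_n=\partial+\delta_n.
$$
Here $\partial=\bigoplus_j\partial^j$, the map $\delta_n$ is strictly triangular, and $|a_i(n)-a_j(n)|\to\infty$ for $i\ne j$.

{\bf Step 2: all blocks but one are torsion.} For large $n$ the entries of $\delta_n$ have negative Maslov degree, so they lie in the ideal $(U_1,U_2)$. Hence, after setting $U_i=0$ and $V_i=1$, the complex $\CC_n$ is the direct sum of its blocks. By (F2), its homology is nonzero and lies in Maslov degrees $0$ and $-1$. So one block has constant Maslov gradings. We call it $\CC^0$ and take $a_0(n)=0$. The gradings of every other block tend to $\pm\infty$, so these blocks become acyclic under the specialization.

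Let $j\neq0$. Then $\CC^j|_{V_1=V_2=1}$ is a finitely generated free graded complex over $\F[U_1,U_2]$ which is acyclic modulo $(U_1,U_2)$. By cancellation it is contractible.

Now invert $V_1$ and $V_2$ in $\CC^j$, and use the basis $V_1^{-A_1(x_p)}V_2^{-A_2(x_p)}x_p$, which has Alexander degree zero. In this basis, the matrix of $\partial^j$ is that of $\CC^j|_{V_1=V_2=1}$ with each $U_i$ replaced by $W_i$. So the localized complex is contractible too. Clearing denominators in a contraction shows that $(V_1V_2)^N$ is null-homotopic on $\CC^j$ for some $N$. Then so is $(W_1W_2)^N$. By \eqref{eq: blocks} we conclude that
\begin{equation}
\label{eq: torsion}
W_1^{2N}\simeq W_2^{2N}\simeq0\quad\text{on }\CC^j,\ j\ne0.
\end{equation}

{\bf Step 3: maps between blocks.} Let $i\ne j$, and let $\mathcal{E}_{ij}$ be the part of the complex $\Hom_R(\CC^i,\CC^j)$ of Alexander degree zero. Each Alexander-homogeneous part of $R$ is a free module of rank one over $\F[W_1,W_2]$. Hence $\mathcal{E}_{ij}$, and therefore its homology, is finitely generated over $\F[W_1,W_2]$.

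At least one of $i,j$ is nonzero. By \eqref{eq: torsion}, $H_*(\mathcal{E}_{ij})$ is annihilated by powers of both $W_1$ and $W_2$. So it is finite-dimensional over $\F$, and vanishes in all but finitely many Maslov degrees. Since $|a_i(n)-a_j(n)|\to\infty$, the following holds for all large $n$: every chain map
$$
\CC^i[a_i(n)]\to\CC^j[a_j(n)]
$$
of Alexander degree zero and Maslov degree $-1$ is null-homotopic.

{\bf Step 4: removing $\delta_n$.} Fix a large $n$. Write $\delta_n=\delta^{(t)}+\delta^{(t+1)}+\cdots$, where $t\ge1$ and $\delta^{(k)}$ moves each block up by exactly $k$ places in the linear order. The part of the equation $(\partial+\delta_n)^2=0$ that moves blocks by $t$ places reads
$$
\partial\delta^{(t)}+\delta^{(t)}\partial=0.
$$
By Step 3, $\delta^{(t)}=\partial G+G\partial$ for a grading-preserving map $G$ that moves blocks up by $t$ places. As $G$ is nilpotent, $1+G$ is an automorphism. Conjugating the differential by it removes $\delta^{(t)}$ and changes only the terms $\delta^{(k)}$ with $k>t$.

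After finitely many such steps the differential is $\partial$. This proves \eqref{eq: decomposition}, and the claim about torsion follows from \eqref{eq: torsion}. \qed

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take the links $L_n$ of Section \ref{sec: links}, for large $n$. They have linking number zero and first component $J$. By Proposition \ref{prop: large}, they are hyperbolic and satisfy (a) and (c).

By Proposition \ref{prop: small}, the dimensions of $\hHFL(L_n)$ are bounded. By the same proposition and Theorem \ref{thm: norm}, so are the Alexander gradings. Theorem \ref{thm: finiteness} gives an infinite subsequence satisfying (b), and this subsequence still satisfies (a) and (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: main}]
The shifts in \eqref{eq: decomposition} are even and do not affect the Alexander grading. For $j\ge1$ the homology of $\CC^j$ is $\UU$-torsion, so the $h$-function of $L_n$ depends only on $\CC^0$. The last claim follows from Theorem \ref{thm: main}(a).
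\end{proof}

\subsection{Further questions}

The argument above gives no control over the shifts in \eqref{eq: decomposition}.

\begin{problem}
\label{prob: maslov}
Is the splitting number bounded on the set of links with a given link Floer complex, when the full $\Z$-valued Maslov grading is retained?
\end{problem}

The proof of Theorem \ref{thm: meridian} uses the splitting number only through the homotopy class of one component in the complement of the other. If the components are unknotted and have linking number zero, this class is trivial.

\begin{problem}
\label{prob: unknots}
Does the $R$-module $\cHFL(L)$ bound the splitting number from above when both components are unknots? More generally, does it do so when both are L-space knots, which is the setting of the lower bound in \cite{AGL}?
\end{problem}

\end{document}
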